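# Tight bounds for directed Subset TSP on planar graphs with terminals on few faces

Claude

*Autonomous unpublished manuscript*

## Abstract

Directed Subset TSP asks for a shortest closed walk through a given set of terminals in a digraph. We study planar inputs in which the terminals are covered by $k$ faces. The best previous bound we know of is $n^{O(k^4)}$, which follows from work of Marx, Salmasi and Sidiropoulos when all vertices of these faces are terminals.

We give a deterministic algorithm with running time $n^{O(\sqrt k)}$. It has no additional factor $2^{O(k)}$, allows arbitrary lengths, and works on every fixed surface.

We also give a polynomial-time reduction from finding a clique of size $\kappa$ to planar instances with $O(\kappa^2)$ terminal faces and unit lengths. Thus the problem is W[1]-hard parameterized by $k$, although it is fixed-parameter tractable in the number of terminals. Any improvement of the exponent to $o(\sqrt k)$ would improve the exponent of Clique to $o(\kappa)$.

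## 1 Introduction

In Directed Subset TSP we are given a digraph $G$ with non-negative integer arc lengths and a set $T$ of terminals. We must find a shortest closed walk that passes through every terminal. When $G$ is planar, a classical measure of the terminal set is the number $k$ of faces needed to cover it. This number is at most $|T|$, and it can be $1$ while $T$ is arbitrarily large.

For Steiner Tree this parameter is well understood. Erickson, Monma and Veinott [3] gave an $n^{O(k)}$-time algorithm. Kisfaludi-Bak, Nederlof and van Leeuwen [4] improved this to $2^{O(k)}n^{O(\sqrt k)}$ and proved W[1]-hardness.

For tours, the sharp results concern the larger parameter $|T|$. Klein and Marx [5] obtained time $2^{O(\sqrt{|T|}\log |T|)}n^{O(1)}$ for undirected planar graphs with polynomially bounded lengths. Marx, Pilipczuk and Pilipczuk [7] extended this to planar digraphs with arbitrary lengths.

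Marx, Salmasi and Sidiropoulos [8] gave a polynomial-time algorithm for visiting all vertices of one face of a planar digraph. Their algorithm runs in time $n^{O(g^4)}$ in genus $g\ge 1$, and they merge faces by adding handles. This yields time $n^{O(k^4)}$ for $k$ faces. To our knowledge it has remained open whether the exponent can be lowered to $O(\sqrt k)$, and whether it has to grow with $k$ at all.

### 1.1 Our contribution

We answer both questions.

**Theorem 1.1.** *Fix a closed surface $\Sigma$. Given a digraph cellularly embedded in $\Sigma$, a terminal set $T$, and $k$ faces whose boundaries cover $T$, Directed Subset TSP can be solved deterministically in time $n^{O(\sqrt k)}$.*

The theorem covers undirected graphs as well. The matching lower bound uses directions in an essential way, and we make no hardness claim for undirected graphs.

**Theorem 1.2.** *There is a polynomial-time reduction that maps an instance $(H,\kappa)$ of Clique to an equivalent instance of Directed Subset TSP on a plane digraph with unit lengths and terminals on $k=O(\kappa^2)$ faces.*

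*Hence the problem is W[1]-hard parameterized by $k$. Moreover, an $f(k)n^{o(\sqrt k)}$-time algorithm for it would solve Clique in time $f'(\kappa)|V(H)|^{o(\kappa)}$.*

We state the bound relative to Clique because subexponential algorithms for 3-SAT have recently been announced (see [6]). The Exponential Time Hypothesis is not used.

### 1.2 Overview of the algorithm

As in [5, 7], we run a dynamic program over a restricted family of terminal sets. The work lies in finding a family of size $n^{O(\sqrt k)}$. In particular, we cannot afford to guess which faces lie on each side of a separator.

**Step 1: Encoding terminal sets by parities.** We draw a closed curve $R$ through the terminals. A terminal set is determined, up to complement, by the edges of $R$ that leave it. We keep the sets for which this cut is a sum modulo 2 of $O(\sqrt k)$ vectors, each a unit vector or the crossing pattern of a shortest path.

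**Step 2: Replacing the tour by a tree.** An optimal directed tour may have to cross itself. We show that it nevertheless visits the terminals in the order of a depth-first search of a tree drawn without crossings. Every point of this tree is joined to a leaf by a shortest path.

**Step 3: Cutting the tree into pieces.** We cut the tree into $O(k)$ pieces. Every path inside a piece has a crossing pattern that is a sum of $O(1)$ of the above vectors.

**Step 4: Separating the pieces.** We replace each piece by a wheel and join the wheels along $R$ and along the tree. The resulting graph has a dominating set of size $O(k)$, hence treewidth $O(\sqrt k)$. Its separators give terminal sets in our family.

Several ingredients come from earlier work. Uncrossing a tour into closed walks tied together by a forest is used in [8], and a related cactus structure appears in [7]. The use of a fixed reference object to record how a curve separates the terminals, and of contracted solution paths, is from [7]. Treewidth is bounded through the terminal faces in [4].

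### 1.3 Organization

Section 2 fixes notation, and Section 3 constructs $R$. Section 4 proves Theorem 1.1 from a decomposition lemma, which is established in Sections 5, 6 and 7. Section 8 proves Theorem 1.2 and can be read independently of Sections 3–7.

## 2 Notation

**Graphs.** We write $n$ for the number of vertices plus arcs of $G$. Running times omit a fixed polynomial in the bit length of the input. The surface $\Sigma$ has Euler genus $g$, and hidden constants may depend on $g$.

An embedding is cellular if all faces are open discs. In the plane we obtain this by keeping only the connected component that contains the terminals. All curves are piecewise linear.

We assign every terminal to one of the given faces incident with it and discard faces that receive none. The remaining ones are the *terminal faces*.

**Tours.** A *tour* is a closed walk through all terminals. We assume that a tour exists and that $|T|\ge3$. Let $d(u,v)$ be the distance from $u$ to $v$. The cost of a cyclic order of $T$ is the sum of the distances between consecutive terminals. The minimum cost equals the length of an optimal tour, and an order attaining it is *optimal*.

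For the algorithm we assume that lengths are positive and shortest paths are unique. To arrange this, replace the length $c_i$ of the $i$-th of the $m$ arcs by $|T|2^{m+1}c_i+2^i$. Some optimal tour consists of $|T|$ paths, so a tour optimal for the new lengths is optimal for the old ones. We write $P(u,v)$ for the shortest path from $u$ to $v$, when it exists.

**Cuts and hierarchies.** For a cyclic order $\rho$ of $T$ and $U\subseteq T$, let $\delta_\rho(U)$ be the set of consecutive pairs with exactly one member in $U$. We also view it as a vector over $\mathbb F_2$. The map $\delta_\rho$ takes symmetric differences to sums, and $\delta_\rho(U)$ determines $U$ up to complement.

A *hierarchy* on a finite set is a family of non-empty subsets that contains the whole set, and in which every member with at least two elements is the disjoint union of two members.

We use the following result.

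**Theorem 2.1** (Demaine, Fomin, Hajiaghayi and Thilikos [2]). *A graph that embeds in a fixed surface and has a dominating set of size $m$ has treewidth $O(\sqrt m)$.*

## 3 The reference curve

Thicken the drawing of $G$, so that each vertex $v$ becomes a closed disc $\Delta_v$ and each arc becomes a *band*. In the interior of each terminal face $F$ choose a closed disc $\Delta_F$.

For each terminal $t$ assigned to $F$, draw a curve inside $F$ from $\partial\Delta_t$ to $\partial\Delta_F$, avoiding the interior of $\Delta_F$. This is the *stem* of $t$, and its end on $\partial\Delta_F$ is the *tip* of $t$. Stems are pairwise disjoint. When discussing drawings we identify terminals with their tips. The tips cut the circles $\partial\Delta_F$ into $|T|$ *circle edges*.

**Lemma 3.1.** *In polynomial time we can construct a simple closed curve $R$ with the following properties.*

1. *It passes through all tips, meets stems only at tips, and avoids the vertex discs. It crosses each band from side to side either twice or never.*
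2. *The tips cut $R$ into $|T|$ edges, and all but at most $2k-2$ circle edges are edges of $R$.*

*Proof.* Take a minimal subtree of the dual graph containing all terminal faces. Place a disc in each of its non-terminal faces. For each edge of the subtree, join the two discs by a thin strip that crosses the corresponding band once.

The stems divide $F\setminus\Delta_F$ into sectors, and each sector borders a circle edge. So the strips can be chosen pairwise disjoint and disjoint from the stems. The discs and strips together form a closed disc. Let $R$ be its boundary.

A circle edge belongs to $R$ unless a strip is attached to it. Non-terminal faces have degree at least two in the subtree. Hence the degrees of the terminal faces sum to at most $2k-2$. ∎

We regard $R$ also as a cyclic order of $T$. Let $\gamma$ be a curve whose intersections with $R$ are transversal crossings, except possibly for its ends, which may be tips. Its *signature* $\operatorname{sig}(\gamma)\in\mathbb F_2^{E(R)}$ records the parity of the number of crossings with each edge of $R$. The ends are not counted. A path of $G$ has a well-defined signature, obtained by running through its bands.

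**Definition 3.2.** A vector in $\mathbb F_2^{E(R)}$ is *basic* if it is a unit vector or equals $\operatorname{sig}(P(u,v))$ for some $u,v$. The *norm* $\|z\|$ is the least number of basic vectors with sum $z$.

The norm satisfies the triangle inequality. There are $O(n^2)$ basic vectors, and they can be computed in polynomial time.

## 4 An algorithm for terminals on few faces

The algorithm rests on the following lemma, which is proved in Section 7.

**Lemma 4.1.** *There is a constant $c=c(g)\ge2$ with the following property. Let $w=\lceil c\sqrt k\rceil$. There are an optimal cyclic order $\tau$ and a hierarchy $\mathcal H$ on $T$ such that every $U\in\mathcal H$ satisfies*
$$|\delta_\tau(U)|\le w\qquad\text{and}\qquad\|\delta_R(U)\|\le w .$$

*Proof of Theorem 1.1.* Let $\mathcal F=\{U\subseteq T:\|\delta_R(U)\|\le w\}$. We list $\mathcal F$ in time $n^{O(w)}$ by trying all sums of at most $w$ basic vectors.

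We work in the complete digraph on $T$ with costs $d$. A *partial solution* for $U$ is a set of at most $w$ disjoint directed paths whose vertex sets partition $U$. Paths with one vertex are allowed. Its *pattern* is the set of pairs (first vertex, last vertex) of its paths.

The table stores at most one partial solution for each $U\in\mathcal F$ and each pattern. It is initialized with the one-vertex paths, and we process the other sets $U$ by increasing size.

For every partition of $U$ into $U_1,U_2\in\mathcal F$, take every pair of stored solutions for $U_1$ and $U_2$. Try every way of adding arcs from last vertices to first vertices that gives a partial solution for $U$. Keep the cheapest result for each pattern. Finally, close each stored one-path solution for $T$ into a cycle, and return the cheapest cycle.

There are $n^{O(w)}$ table entries, and a merge adds at most $2w$ arcs. So the running time is $n^{O(w)}$.

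For correctness, delete one arc of $\tau$ to obtain a Hamiltonian path $\tau'$. For $U\in\mathcal H$, the restriction $\tau'[U]$ has at most $w/2+1\le w$ paths. We claim that the table holds a solution for $U$ with the pattern of $\tau'[U]$ and no larger cost.

This is clear for singletons. Otherwise $U$ is the disjoint union of $U_1,U_2\in\mathcal H\subseteq\mathcal F$, and $\tau'[U]$ arises from $\tau'[U_1]$ and $\tau'[U_2]$ by a merge. The validity and the resulting pattern of a merge depend only on the two patterns and the added arcs. The claim follows by induction, and the case $U=T$ proves the theorem. ∎

## 5 Uncrossing an optimal tour into a tree

For points $x,y$ of a drawn tree $Y$, we write $Y[x,y]$ for the path between them.

**Lemma 5.1.** *There are an optimal cyclic order $\tau$ and a tree $Y$, drawn without crossings within the vertex discs, bands and stems, with the following properties.*

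1. *$Y$ has maximum degree at most three, and its leaves are exactly the tips. Away from the tips it crosses $R$ transversally.*
2. *Deleting any edge of $Y$ splits $T$ into two intervals of $\tau$.*
3. *From every point of $Y$ there is a path in $Y$ to a leaf, all of whose subpaths have signature of norm at most $5$.*

*Proof.* Fix an optimal tour. For each arc that it uses $\mu$ times, draw $\mu$ parallel directed *strands* along the band.

In each vertex disc, equally many strands enter and leave. Join them in pairs by disjoint directed chords, by repeatedly pairing an entering end with a neighboring unpaired leaving end. We obtain disjoint directed simple closed curves, which we call *circuits*. Each circuit contains a strand.

The chords cut each vertex disc into cells. Extend each stem inside its cell until it meets a chord. In each cell, connect all the bounding chords by disjoint curves called *bridges*, avoiding the stem. For instance, join consecutive chords along all but one of the gaps between them, omitting the gap through which a stem enters. Choose all attachment points distinct.

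Within a vertex disc all chords are now connected. Since the tour is connected, so is the union of all circuits and bridges. Keep only a set of bridges that forms a spanning tree on the circuits.

Start at a tip $t_0$ and follow its stem to a circuit. Traverse that circuit by the following recursive rule.

- Go once around it in its direction.
- On meeting another stem, go to its tip and back.
- On meeting a bridge other than the one used to arrive, cross it, traverse the circuit at its other end, and come back.

Then return to $t_0$. Every strand is used once, in its own direction. Shrinking each vertex disc and its stem to the vertex therefore turns the traversal into an optimal tour.

Let $\tau$ be the order in which the tips are met. The portion between two consecutive tips projects to a shortest walk, since otherwise the tour could be shortened. So $\tau$ is optimal. As lengths are positive, each such walk is a shortest path.

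From each circuit delete the open segment that runs from the last attachment point back to the point of arrival. This leaves a tree, which we root at $t_0$. Repeatedly remove leaves that are not tips, and call the result $Y$. Property 1 holds.

Let $x\ne t_0$ be a point of $Y$. After its first visit to $x$, the traversal meets all tips below $x$ before any other tip. This gives property 2.

Let $t$ be the first of these tips. The traversal from $x$ to $t$ consists of $Y[x,t]$ together with complete excursions across bridges that lead to no tip. Such an excursion would project to a non-trivial closed walk inside a shortest path. Hence there are none, and $Y[x,t]$ follows a shortest path of $G$.

A subpath of $Y[x,t]$ runs through the bands of some $P(u,v)$ and through at most two partial bands. Each partial band contributes at most two unit vectors to the signature. This gives property 3. For $x=t_0$ we take the trivial path. ∎

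## 6 Cutting the tree into pieces

Fix $\tau$, $Y$ and $t_0$ as in Lemma 5.1. Subdivide $Y$, at points not on $R$, so that each edge crosses $R$ at most once and edges incident with a vertex of degree one or three do not cross $R$. For a vertex $x$, put $\pi(x)=\operatorname{sig}(Y[t_0,x])$. Every walk in $Y$ from $x$ to $y$ has signature $\pi(x)+\pi(y)$.

A thin neighborhood of $Y$ is a disc. Its boundary passes around each leaf once and defines the *contour order* of $T$. This order may differ from $\tau$. Deleting an edge of $Y$ splits $T$ into two contour intervals.

### 6.1 Regular terminals

Let $Y^+$ be the union of $Y$ and the circle edges. Call a circle edge $tt'$ *good* if it is an edge of $R$ and the cycle $tt'\cup Y[t,t']$ bounds a face of $Y^+$ that is a disc. A terminal other than $t_0$ is *regular* if both of its edges on $R$ are good. All remaining terminals are *special*.

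**Lemma 6.1.** *There are $O(k)$ special terminals.*

*Proof.* The graph $Y^+$ satisfies $|V|-|E|=1-|T|$. A face has Euler characteristic $1$ if it is a disc, and at most $0$ otherwise. By Euler's formula, at least $|T|+1-g$ faces are discs. So $a\ge|T|+1-g-k$ of the faces other than the $\Delta_F$ are discs.

Since $Y^+$ has minimum degree at least two, a facial walk never backtracks. In particular it cannot stay within the tree $Y$, so it contains a circle edge. Each circle edge has only one side outside the discs $\Delta_F$. Hence at least $2a-|T|\ge |T|-2(k+g-1)$ of these $a$ faces have exactly one circle edge $tt'$ on their boundary. The rest of such a boundary is a non-backtracking walk in $Y$, so it is $Y[t,t']$.

Together with Lemma 3.1, this shows that all but $4k+2g$ edges of $R$ are good. ∎

**Lemma 6.2.** *Let $I$ be a contour interval consisting of regular terminals. Then $I$ is an interval of $R$, and $\pi$ is constant on $I$.*

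*Proof.* The ends of a good edge are consecutive in the contour order, because no branch of $Y$ enters the face that it bounds. A regular terminal has two distinct neighbors on $R$, so these are its two contour neighbors. This proves the first statement.

Let $t,t'\in I$ be consecutive. The cycle $tt'\cup Y[t,t']$ bounds a closed disc that contains no other tip. The edges of $R$ incident with $t$ or $t'$ are circle edges, so they do not cross $Y$.

Any other edge of $R$ has both ends outside the disc and does not meet $tt'$. It therefore crosses $Y[t,t']$ an even number of times. Thus $\pi(t)=\pi(t')$. ∎

### 6.2 The pieces

Let $Y_0$ be the minimal subtree of $Y$ containing the special terminals. Let $Z$ consist of the special terminals and the vertices of degree three in $Y_0$. The edges of $Y$ incident with $Z$ are the *cut edges*. The components left after deleting them are the *pieces*.

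There are $O(k)$ pieces, and no cut edge crosses $R$. Every vertex of $Z$ is a piece by itself and is incident with at most three cut edges.

Any other piece contains only regular terminals and is incident with at most two cut edges. Indeed, there is a special terminal beyond each of its cut edges. Three cut edges would therefore force a vertex of the piece to have degree three in $Y_0$.

A *boundary edge* of a subtree of $Y$ is an edge with exactly one end in it. The terminals of a subtree with $b\ge1$ boundary edges form at most $b$ contour intervals, and also at most $b$ intervals of $\tau$.

**Lemma 6.3.** *If $x,y$ are vertices of the same piece $Q$, then $\|\pi(x)+\pi(y)\|\le 43$.*

*Proof.* We may assume that $Q$ is not a single vertex. Call a vertex of $Q$ an *anchor* if it is a terminal or an end of a cut edge. The terminals of $Q$ form at most two contour intervals. By Lemma 6.2, $\pi$ takes at most four values on the anchors.

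For each vertex $x$ of $Q$, follow the path of Lemma 5.1(3) until it first meets an anchor, and let $\alpha(x)$ be the value of $\pi$ there. Then $\|\pi(x)+\alpha(x)\|\le5$. For adjacent vertices $x,x'$ we get $\|\alpha(x)+\alpha(x')\|\le 5+1+5=11$.

Since $Q$ is connected and $\alpha$ takes at most four values, any two of its values differ by a vector of norm at most $33$. The bound follows. ∎

**Lemma 6.4.** *If a piece $Q$ contains a terminal, then $T\cap Q$ has a hierarchy in which every set $U$ satisfies $|\delta_\tau(U)|\le6$ and $\|\delta_R(U)\|\le6$.*

*Proof.* We split $Q$ recursively into subtrees with at most three boundary edges each. Consider such a subtree with at least two vertices.

If it has at most two boundary edges, delete any of its edges. If it has three, they are not all attached at one vertex, because degrees are at most three. In that case delete an edge separating two of their attachment points. Either way, both parts have at most three boundary edges.

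The non-empty terminal sets of these subtrees form a hierarchy. Each consists of at most three intervals of $\tau$. Each is also either a single special terminal or, by Lemma 6.2, a union of at most three intervals of $R$. ∎

## 7 A hierarchy of small width

### 7.1 The graph of wheels

Surround the pieces $Q$ by pairwise disjoint thin closed discs $N_Q$. Choose them so that $R\cap N_Q$ consists of one short arc through each crossing of $Q$ with $R$ and one through each tip in $Q$. Each cut edge incident with $Q$ leaves $N_Q$ once.

The points where $R$ or a cut edge meets $\partial N_Q$ are the *ports* of $Q$. For a port $a$ on $R$, let $\mathbf e_a$ be the unit vector of the edge of $R$ containing it. For the other ports put $\mathbf e_a=0$.

Define a graph $J$ whose vertices are the ports and one *center* $c_Q$ for each piece. It has three kinds of edges.

- A *spoke* joins $c_Q$ to each port of $Q$.
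- The arcs of $\partial N_Q$ between consecutive ports form the *rim* of $Q$.
- The portions of $R$ and of the cut edges outside the discs $N_Q$ are the *outer edges*.

The outer edges form a matching. Drawing the spokes inside the discs $N_Q$ embeds $J$ in $\Sigma$. The $O(k)$ centers dominate $J$, so $J$ has treewidth $O(\sqrt k)$ by Theorem 2.1.

**Lemma 7.1.** *If $I$ is a set of consecutive ports on the rim of $Q$, then $\|\sum_{a\in I}\mathbf e_a\|=O(1)$.*

*Proof.* A one-vertex piece has at most three ports, so assume that $Q$ is larger. The rim follows a closed walk in $Q$ that passes along each edge twice.

The rim meets $R$ in two ways. While passing along an edge that crosses $R$, it meets one port, whose vector is the signature of that edge. While turning around a tip $t$, it meets two consecutive ports, whose vectors sum to $\delta_R(\{t\})$.

The ports of $I$ correspond to a subwalk from some vertex $x$ to some vertex $y$. Up to at most two unit vectors arising at its ends,
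$$\sum_{a\in I}\mathbf e_a=\pi(x)+\pi(y)+\delta_R(T_I),$$
where $T_I$ is the set of tips around which the subwalk turns.

The set $T_I$ is the intersection of $T\cap Q$ with a contour interval. So it is a union of at most three contour intervals of regular terminals. Lemmas 6.2 and 6.3 now bound the norm. ∎

### 7.2 From separators to terminal sets

For $X\subseteq V(J)$, let $U(X)$ be the set of terminals in the pieces whose centers lie in $X$. A vertex set $S$ *guards* $X$ if it contains an end of every edge between $X$ and $V(J)\setminus X$.

**Lemma 7.2.** *If $S$ guards $X$, then $|\delta_\tau(U(X))|\le6|S|$ and $\|\delta_R(U(X))\|=O(|S|)$.*

*Proof.* Let $\chi:V(J)\to\mathbb F_2$ be the indicator of $X$, and put $U=U(X)$.

A cut edge between pieces $Q,Q'$ gives a path of $J$ from $c_Q$ to $c_{Q'}$ through two ports. If $\chi(c_Q)\ne\chi(c_{Q'})$, this path meets $S$. Each vertex lies on at most three such paths, so at most $3|S|$ cut edges join pieces of different colors.

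Up to complement, $U$ is the symmetric difference of the terminal sets below these cut edges. Each of those sets is an interval of $\tau$, which proves the first bound.

Now follow an edge $tt'$ of $R$. It determines a walk in $J$ from the center of the piece of $t$ to the center of the piece of $t'$. This walk uses once each outer edge contained in $tt'$, and once the spoke of each port on $tt'$. Adding up the changes of $\chi$ along these walks gives
$$\delta_R(U)=\sum_{\text{outer edges }ab}\bigl(\chi(a)+\chi(b)\bigr)\,\mathbf e_a\;+\;\sum_Q\ \sum_{\substack{a\text{ port of }Q\\ \chi(a)\ne\chi(c_Q)}}\mathbf e_a .$$
The outer edges form a matching, so the first sum has at most $|S|$ non-zero terms.

For each $Q$, divide the ports with $\chi(a)\ne\chi(c_Q)$ into maximal runs along the rim. If a run is the whole rim, then $S$ contains an end of a spoke of $Q$. Otherwise, $r$ runs produce $2r$ rim edges with differently colored ends, and so $S$ contains at least $r$ ports of $Q$.

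Thus there are at most $|S|$ runs in total. By Lemma 7.1, each contributes a vector of norm $O(1)$. ∎

*Proof of Lemma 4.1.* Take a nice tree decomposition of $J$ of width $O(\sqrt k)$ with an empty root bag (see [1]). For each node, consider the set of vertices forgotten at or below it. This set is guarded by the bag of the node. A singleton guards itself.

The non-empty sets just described form a hierarchy $\mathcal X$ on $V(J)$. Every member of $\mathcal X$ has a guard of size $O(\sqrt k)$.

Let $\mathcal H$ consist of the non-empty sets $U(X)$ for $X\in\mathcal X$, together with the hierarchies of Lemma 6.4. To see that $\mathcal H$ is a hierarchy on $T$, take a non-empty $U(X)$ and choose $X$ minimal among the members of $\mathcal X$ giving this set. If $X$ is a single center, then Lemma 6.4 applies to $U(X)$. Otherwise $X$ splits into $X_1,X_2\in\mathcal X$, and by minimality both $U(X_1)$ and $U(X_2)$ are non-empty.

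Lemmas 6.4 and 7.2 give the required bounds. ∎

## 8 The lower bound

We prove Theorem 1.2 in two steps:
$$\text{Clique}\ \xrightarrow{\ \text{Lemma 8.1}\ }\ \text{Supermodular Labeling}\ \xrightarrow{\ \text{Lemma 8.2}\ }\ \text{Directed Subset TSP}.$$
As in the Steiner Tree reduction of [4], one terminal face will store one value from a large domain. The mechanism here is different. The cheapest way to serve a face will be to enter and leave it at one position, twice if the face has four wires.

### 8.1 Supermodular Labeling

Write $[N]=\{1,\dots,N\}$. An integer matrix $W$ indexed by $[N]^2$ is *supermodular* if
$$W(i+1,j+1)+W(i,j)\ge W(i+1,j)+W(i,j+1)\qquad\text{for all } i,j<N.$$
It is *submodular* if $-W$ is supermodular. Reversing the order of the rows exchanges the two notions.

A vertex of a plane digraph is *plain* if it has one incoming and one outgoing arc. It is *double* if it has two of each and the outgoing arcs are consecutive around it.

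> **Supermodular Labeling.** The input is a connected loopless plane digraph $D$ in which every vertex is plain or double and every arc has a plain end. Each arc $e$ has a supermodular $N\times N$ matrix $W_e$, written in unary. The task is to minimize $\sum_{e=uv}W_e(x_u,x_v)$ over all labelings $x:V(D)\to[N]$.

**Lemma 8.1.** *Given $(H,\kappa)$, we can construct in polynomial time an instance with $|V(D)|=O(\kappa^2)$ whose optimum is $0$ if $H$ has a clique of size $\kappa$, and is positive otherwise.*

*Proof.* We may assume $2\le\kappa\le|V(H)|$. We begin with the standard Grid Tiling encoding (see [1]). Let $\Lambda$ be the $\kappa\times\kappa$ grid graph, and identify $[N]$ with $V(H)^2$.

The grid vertex $(i,j)$ admits the label $(p,q)$ if either $i=j$ and $p=q$, or $i\ne j$ and $pq\in E(H)$. Neighbors in a row must agree on $p$, and neighbors in a column must agree on $q$. For each edge $uv$ of $\Lambda$, let $P_{uv}(x,y)$ be $0$ if both labels are admitted and agree as required, and $1$ otherwise. Some labeling of $\Lambda$ has total cost $0$ exactly when $H$ has a clique of size $\kappa$.

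Draw a small circle $C_u$ around each vertex $u$ of $\Lambda$. Along each edge $uv$ draw a thin simple closed curve $C_{uv}$ that crosses each of $C_u$ and $C_v$ twice and meets no other curve. Orient all curves. Their crossings are the vertices of a connected plane digraph $D_0$, and all these vertices are double.

We give the arcs of $D_0$ the following costs, as functions of the labels $x,y$ of their ends.

- Each arc of $C_u$ has the submodular cost $L_1(x-y)^2$, where $L_1=2N^2|E(\Lambda)|+1$.
- The two arcs of $C_{uv}$ inside $C_u$ and $C_v$ have cost $0$.
- The arc of $C_{uv}$ from $C_u$ to $C_v$ has cost $P_{uv}(x,y)+2xy$. This is supermodular because $P_{uv}$ is a 0/1 matrix.
- The arc of $C_{uv}$ from $C_v$ to $C_u$ has the submodular cost $-2xy$.

A labeling that is not constant on some $C_u$ has positive cost. For all other labelings the products cancel, and the cost is the sum of the terms $P_{uv}$.

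It remains to make all matrices supermodular and to give every arc a plain end. Let $L_2$ exceed twice the sum, over the arcs of $D_0$, of the largest absolute entry of the cost matrix. The matrix $\rho(x,y)=L_2(x+y-N-1)^2$ is supermodular.

Replace an arc of supermodular cost $W$ by a path of three arcs with costs $\rho,\rho,W$. Replace any other arc, whose cost $W$ is submodular, by a path of two arcs with costs $\rho$ and $(x,y)\mapsto W(N+1-x,y)$.

By the choice of $L_2$, all terms $\rho$ vanish in an optimal labeling. Each of them then reverses a label, so the optimum is unchanged. ∎

### 8.2 Directed Subset TSP

**Lemma 8.2.** *Given an instance of Supermodular Labeling with $N\ge2$ and optimum $\omega$, we can construct in polynomial time an integer $\Theta$ and a plane instance of Directed Subset TSP whose optimum is $\Theta+\omega$. Its lengths are polynomially bounded non-negative integers, and its terminals lie on $|V(D)|$ faces.*

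*Proof.* Write $V=V(D)$ and $E=E(D)$. Every vertex of $D$ becomes a gadget, consisting of a rail with a grid above it. Every arc becomes a wire. Lengths have three non-negative parts: a *heavy* part $M$ on certain arcs, an integer *weight* multiplied by $B$, and a *fine* part. The numbers $M$ and $B$ are fixed below. Parts that are not mentioned are zero.

**The rail.** The gadget of $v$ has $N$ *sites*, placed from left to right. Site $j$ has vertices $a_j,b_j,O_j,I_j$. If $v$ is double, it also has vertices $s_j,t_j$. Omitting the index $j$, the arcs of a site and their weights are as follows.

| type of $v$ | arcs and weights | idle state | active state |
|---|---|---|---|
| plain | $ab:5,\ aO:3,\ Ib:3$ | $ab$ | $aO,\ Ib$ |
| double | $as:1,\ st:3,\ tb:1,\ ts:0,\ aO:0,\ sO:3,\ It:3,\ Ib:0$ | $as,\ st,\ tb$ | $aO,\ Ib,\ It,\ ts,\ sO$ |

In each state the listed arcs are used once and the others are not used. The idle state has weight $5$, and the active state has weight $6$.

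Add the heavy *links* $b_ja_{j+1}$ for $j<N$, and the heavy link $b_Na_1$. The links and the idle arcs form a cycle, the *rail*. Draw it on a horizontal line, with $b_Na_1$ returning below, so that it bounds a face. The other site arcs are drawn above the line, with $O_j$ to the left of $I_j$.

The terminals are all the vertices $a_j,s_j,t_j$. They lie on one face per gadget.

**The grid.** Let $d_v\in\{1,2\}$ be the outdegree of $v$. Above the rail place vertices $(q,r)$, with columns $q\in[2N]$ numbered from the left and rows $r\in[2d_vN]$ numbered from the bottom.

Every row is a path directed to the left. Column $2j-1$ is a path directed upward that starts at $O_j$. Column $2j$ is a path directed downward that ends at $I_j$. We regard $O_j$ and $I_j$ as vertices of the grid. The grid is acyclic, and it contains no path from $O_j$ to $I_j$.

Divide the rows into $2d_v$ *blocks* of $N$ consecutive rows, one for each arc of $D$ incident with $v$.

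**The wires.** For an arc $e=uv$ and $\ell\in[N]$, add a heavy arc called *lane $\ell$ of $e$*. It goes from the left end of the $\ell$-th row of the block of $e$ at $u$ to the right end of the $\ell$-th row of the block of $e$ at $v$. These $N$ lanes form the *wire* of $e$.

Wires leave a gadget on the left and enter it on the right. Since the outgoing arcs at each vertex of $D$ are consecutive, we can assign the blocks so as to match the embedding of $D$. At both ends a wire travels to the left, with lane $N$ on its right-hand side. So its lanes can be drawn without crossings, and the whole digraph is plane.

**Fine lengths.** Let $L$ be one more than twice the largest absolute entry of the matrices $W_e$. Put $C_\beta=4NL(5-\beta)$ for $\beta\in[4]$.

Consider the $\ell$-th row of the $\beta$-th block from the bottom, and let $e$ be the arc of this block. For $j<N$, the arc of this row from column $2j+1$ to column $2j$ has fine length
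$$\begin{cases}C_\beta+L(2j+1-2\ell)&\text{if $e$ is outgoing,}\\ C_\beta+W_e(\ell,j)-W_e(\ell,j+1)&\text{if $e$ is incoming.}\end{cases}$$
The other horizontal arcs and the downward arcs have length $0$. Upward arcs have fine length $K$, where $K$ exceeds the total length of all horizontal arcs.

Between two fixed adjacent columns, the horizontal lengths are non-negative and do not increase with the row number. Within a block this follows from supermodularity and the formula above. Between blocks it follows from the choice of $C_\beta$.

A grid path from $O_j$ to $(1,r)$ needs $r$ upward arcs, and a shortest one uses no more. It therefore stays in rows at most $r$. So going up to row $r$ and then left is optimal. Likewise, a shortest path from $(2N,r)$ to $I_j$ uses no upward arc, and going left and then down is optimal.

If $r$ is the $\ell$-th row of block $\beta$, belonging to $e$, the sums telescope. For outgoing and incoming $e$, respectively, the grid distances are
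$$\operatorname{dist}\bigl(O_j,(1,r)\bigr)=L(j-\ell)^2+\bigl[(j-1)C_\beta\bigr]+\bigl\{Kr-L(1-\ell)^2\bigr\},$$
$$\operatorname{dist}\bigl((2N,r),I_j\bigr)=W_e(\ell,j)+\bigl[(N-j)C_\beta\bigr]+\bigl\{-W_e(\ell,N)\bigr\}.$$

We now cancel the terms in brackets and braces. Let $\sigma_v(j)$ be the sum of the square-bracket terms over the blocks of $v$. Let $\lambda_e(\ell)$ be the sum of the terms in braces at the two ends of lane $\ell$ of $e$. Let $C$ be the largest absolute value of these numbers.

Give the arc $a_jO_j$ in the gadget of $v$ the fine length $C-\sigma_v(j)$. Give lane $\ell$ of $e$ the fine length $C-\lambda_e(\ell)$. Finally, set
$$B=C(|V|+|E|)+LN^2|E|+1,\qquad M=B\bigl((5N+1)|V|+1\bigr),$$
$$\Theta=M(N|V|+|E|)+B(5N+1)|V|+C(|V|+|E|).$$
All these numbers are polynomially bounded.

**Labeling $\Rightarrow$ tour.** Choose a labeling $x$ and a lane $\ell_e$ of every wire. Use every link once. In the gadget of $v$, make site $x_v$ active and all other sites idle. For each arc $e=uv$, use a shortest grid path from $O_{x_u}$ to lane $\ell_e$, then the lane, and then a shortest grid path to $I_{x_v}$.

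In the gadget of $v$, the site arcs and links form $d_v$ paths from $I_{x_v}$ to $O_{x_v}$ that cover all its terminals. The multiset of chosen arcs is therefore balanced. It is connected because $D$ is connected. Hence it forms a tour, which we call *canonical*. Its length is
$$\Theta+\sum_{e=uv}\Bigl(L(x_u-\ell_e)^2+W_e(\ell_e,x_v)\Bigr),$$
and its fine length is less than $B$.

By the choice of $L$, each summand is minimized at $\ell_e=x_u$. So the shortest canonical tour has length $\Theta+\omega$.

**Tour $\Rightarrow$ labeling.** Let $\mu$ give the arc multiplicities of an optimal tour. Comparison with a canonical tour shows that its length is less than
$$M(N|V|+|E|)+B\bigl((5N+1)|V|+1\bigr)=M(N|V|+|E|+1).\tag{1}$$

Every link is used, since it is the only arc entering some terminal $a_j$. Every wire is used, since it is the only entrance or the only exit of the gadget of a plain vertex. By (1), each link and each wire is used exactly once, and the total weight is at most $(5N+1)|V|$.

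We claim that every site is idle, is active, or has weight at least $7$. At a plain site, $\mu(ab)+\mu(aO)=\mu(ab)+\mu(Ib)=1$, so the site is idle or active. At a double site we have
$$\mu(as)+\mu(aO)=1,\qquad\mu(tb)+\mu(Ib)=1,\qquad\mu(as)+\mu(It)=\mu(sO)+\mu(tb).$$
There are four cases.

1. Suppose $\mu(as)=\mu(tb)=1$. If $\mu(It)=\mu(sO)\ge1$, the weight is at least $8$. Otherwise $\mu(st)=1+\mu(ts)$, so the site is idle or has weight at least $8$.
2. Suppose $\mu(as)=\mu(tb)=0$. The tour must enter $\{s,t\}$, so $\mu(It)=\mu(sO)\ge1$. The weight is $6\mu(It)+3\mu(st)$. So the site is active or has weight at least $9$.
3. Suppose $\mu(as)=0$ and $\mu(tb)=1$. Then $\mu(It)\ge1$. The tour also leaves $s$ by $st$ or $sO$, so the weight is at least $7$.
4. Suppose $\mu(as)=1$ and $\mu(tb)=0$. Then $\mu(sO)\ge1$. The tour also enters $t$ by $st$ or $It$, so the weight is at least $7$.

If all sites of a gadget were idle, its rail would be disconnected from the rest of the tour. So every gadget has weight at least $5N+1$, and the bound on the total weight forces equality. Each gadget therefore has exactly one active site $x_v$, and its other sites are idle. Let $\ell_e$ be the lane used in the wire of $e$.

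In the grid of $v$, the multiplicities form a flow. It has $d_v$ units starting at $O_{x_v}$, and one unit starting at the head of each used incoming lane. It has $d_v$ units ending at $I_{x_v}$, and one unit ending at the tail of each used outgoing lane.

Decompose this flow into paths. No grid path leads from $O_{x_v}$ to $I_{x_v}$. Hence the incoming lanes are joined to $I_{x_v}$, and $O_{x_v}$ is joined to the outgoing lanes. The tour is thus at least as long as the canonical tour for $x$ and $(\ell_e)$, and its length is at least $\Theta+\omega$. ∎

*Proof of Theorem 1.2.* Lemmas 8.1 and 8.2 give a plane instance with terminals on $O(\kappa^2)$ faces and polynomially bounded lengths. Its optimum is at most $\Theta$ exactly when $H$ has a clique of size $\kappa$.

Let $n$ be the size of this instance. Some optimal tour has at most $n^2$ arcs. Replace each length $c$ by $(n^2+1)c+1$, and subdivide each arc into a path of that many unit arcs. The terminals remain on the same faces. The new optimum is less than $(n^2+1)(\Theta+1)$ exactly when the old optimum is at most $\Theta$.

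The final instance has size polynomial in $|V(H)|$, and $\sqrt k=O(\kappa)$. Both stated consequences follow. ∎

## References

[1] M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.

[2] E. D. Demaine, F. V. Fomin, M. Hajiaghayi and D. M. Thilikos. Subexponential parameterized algorithms on bounded-genus graphs and $H$-minor-free graphs. *Journal of the ACM* 52(6), 2005.

[3] R. E. Erickson, C. L. Monma and A. F. Veinott, Jr. Send-and-split method for minimum-concave-cost network flows. *Mathematics of Operations Research* 12(4), 1987.

[4] S. Kisfaludi-Bak, J. Nederlof and E. J. van Leeuwen. Nearly ETH-tight algorithms for planar Steiner tree with terminals on few faces. *SODA*, 2019. arXiv:1811.06871.

[5] P. N. Klein and D. Marx. A subexponential parameterized algorithm for Subset TSP on planar graphs. *SODA*, 2014.

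[6] M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.

[7] D. Marx, M. Pilipczuk and M. Pilipczuk. A subexponential parameterized algorithm for Directed Subset Traveling Salesman Problem on planar graphs. *SIAM Journal on Computing*, 2022. arXiv:1707.02190.

[8] D. Marx, A. Salmasi and A. Sidiropoulos. Constant-factor approximations for asymmetric TSP on nearly-embeddable graphs. arXiv:1601.01372, 2016.
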